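\documentclass[onecolumn,prx,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\def\id{{\mathbb I}}
\def\tr{\operatorname{tr}}
\def\Sym{\operatorname{Sym}}
\def\adj{\operatorname{adj}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\proj#1{\ket{#1}\!\bra{#1}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Resetting uncontrolled quantum systems of any dimension with near certainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resetting protocol returns a quantum system of known dimension $d$ to a past state by scattering probes off it. It has no access to the system's Hamiltonian or to the system-probe interaction, and it must be exact whenever it announces success. We prove that, in every dimension, such protocols can succeed with probability arbitrarily close to one for all interactions outside a set of measure zero. Once the probes are grouped in blocks long enough to randomize the target, the failure probability decreases exponentially with their number, which is the fastest decay possible. For Haar-random interactions, $O(d^6\log^2 d)$ qubit probes give an average success probability of at least $1-2^{-d}$, while $\Omega(d^2)$ probes are necessary. The protocol only permutes the returned blocks coherently and measures the register that controls the permutations. It also rewinds a system of any dimension sent along a superposition of paths, a task for which near-certain success was known only for qubits.
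\end{abstract}

\maketitle

The evolution of a closed quantum system is reversible, but quantum theory does not hand us the means to reverse it. If we can apply calibrated gates to the system, then ignorance of its Hamiltonian is no obstacle. An unknown unitary can be undone approximately by refocusing \cite{refocusing}, exactly with a small probability of failure \cite{quintino}, and even exactly and with certainty \cite{yoshida,chen}.

Navascu\'es \cite{resetting} considered what remains possible without such gates. In his scenario the experimenter can only send probes, which interact with the target in an unknown way and then come back. He proved that $O(d^3)$ qubit probes suffice to reset a $d$-dimensional target exactly, with \emph{non-zero} probability for almost every interaction. The Haar-averaged probabilities that he computed were about $0.22$ for a qubit, rising to about $0.66$ after six rounds of correction, and $0.0035$ for a qutrit. His main open question was whether longer protocols can bring this probability close to one.

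Qubit resetting has since been demonstrated \cite{experiments}. Trillo, Dive and Navascu\'es characterized the time translations attainable with non-zero probability \cite{translating}. They later found a protocol that rewinds a qubit with probability tending to one and in asymptotically optimal time, provided that the qubit can be sent along a superposition of paths \cite{rewinding,schiansky}. That protocol rests on identities peculiar to $2\times2$ matrices, and its authors asked whether anything similar exists in higher dimensions. Probe access has also been used to move an uncontrolled state approximately into a quantum processor, after learning the Hamiltonian \cite{import}, but this does not restore the target. To our knowledge, near-certain success has not been established in any of these rewinding or resetting models for $d\geq3$, nor in the scenario of \cite{resetting} for $d=2$.

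In this paper we answer both questions in the affirmative, for every $d$ and with a number of probes polynomial in $d$. Earlier constructions start from an explicit central polynomial, i.e., a matrix polynomial whose value is always proportional to the identity. We never write one down. We reduce resetting to a family of operator inequalities that do not involve the unknown interaction, prove them up to an exponentially small error, and then remove the error by counting dimensions.

\vspace{10pt}
\noindent\textbf{The scenario}

We work in the setting of \cite{resetting}. The target $S$ has dimension $d\geq2$. One step consists of a free evolution $V=e^{-iH_0T}$ followed by a unitary interaction $W$ with a qubit probe $P$, so it is described by $U=W(V\otimes\id)$. The unitary $U$ is unknown and is the same in all steps. The first free evolution, from time $0$ to time $T$, is over before the protocol starts. Inside the lab, any operation is allowed.

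The protocol ends by announcing success or failure. It is \emph{sound} if, for every $U$, success guarantees that $S$ is exactly in the state it had at time $0$, correlations with other systems included. As in the concatenated protocols of \cite{resetting} and in \cite{rewinding}, the protocol stops as soon as it succeeds. Its duration is thus a bounded random variable.

Each of our probes is half of a maximally entangled pair, whose other half stays in the lab. One step then acts on the target as the unital channel
\begin{equation}
{\cal T}(X)=\tfrac12\tr_P\left[U(X\otimes\id)U^\dagger\right].
\end{equation}
Let $\Pi(X)=\tr(X)\id/d$. We call $U$ \emph{mixing} if ${\cal T}^\ell\to\Pi$ as $\ell\to\infty$. For maps on matrices, $\|\cdot\|$ denotes the operator norm induced by the Hilbert-Schmidt norm $\|\cdot\|_2$.

\begin{theorem}
Let $\ell\geq1$ and $L\geq25d^2$ be integers, and put $N=2^{28}d^4\lceil2\ln d\rceil L$. There is a sound resetting protocol, depending only on $d,\ell,L$, that sends at most $2N\ell$ probes and fails with probability at most $2^{-L}$ whenever
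\begin{equation}
\|{\cal T}^\ell-\Pi\|\leq2^{-30}d^{-8}.
\label{mixing}
\end{equation}
\end{theorem}

Every mixing $U$ satisfies (\ref{mixing}) for all large $\ell$. In Appendix \ref{app:mixing} we show that, for a universal constant $C$ and Haar-random $U$,
\begin{equation}
\mathrm{Prob}\left(\|{\cal T}-\Pi\|\geq1-x\right)\leq(Cx)^{d-1},\qquad 0<x\leq1.
\label{gap}
\end{equation}
Since ${\cal T}^\ell-\Pi=({\cal T}-\Pi)^\ell$, almost every $U$ is mixing, and the theorem has the following consequence.

\begin{corollary}
(i) For each $d$ there is a single sequence of sound protocols whose success probability tends to one for every mixing $U$, and hence for almost every $U$. (ii) A Haar-averaged success probability of at least $1-\epsilon$ is attained with
\[
O\left(d^4(\log d)^2\,(d^2+\log\tfrac1\epsilon)\,\epsilon^{-1/(d-1)}\right)
\]
probes. For $\epsilon=2^{-d}$ this is $O(d^6\log^2d)$.
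\end{corollary}

For (i), take $\ell=L\to\infty$. For (ii), choose $x$ with $(Cx)^{d-1}=\epsilon/2$, and take $\ell=\lceil x^{-1}\ln(2^{30}d^8)\rceil$ and $L=\max\{25d^2,\lceil\log_2(2/\epsilon)\rceil\}$.

\vspace{10pt}
\noindent\textbf{Resetting by shuffling the probes}

Group the probes in \emph{blocks} of $\ell$, each block including the partners kept in the lab. A block acts as an isometry $\ket\psi\mapsto\sum_\omega A_\omega\ket\psi\otimes\ket\omega$, where the $A_\omega$ are Kraus operators of ${\cal T}^\ell$. Let $K=\mathbb C^d\otimes\mathbb C^d$, of dimension $q=d^2$. The isometry factorizes as $(\id_S\otimes\Gamma){\cal A}$, with
\begin{equation}
{\cal A}\ket\psi=\frac1{\sqrt d}\sum_{i,j}\ket i\langle j|\psi\rangle\otimes\ket{i,j}_K,\qquad
\Gamma\ket{i,j}=\sqrt d\sum_\omega\bra iA_\omega\ket j\,\ket\omega .
\end{equation}
The isometry ${\cal A}$ is known. It swaps the target with half of a maximally entangled pair and stores the rest in a fictitious system $K$, which we call a \emph{site}. That repeated interactions transfer the state of a target to the probes is familiar from the control of known systems \cite{burgarth}. Here the lab receives each site only through the unknown map $\Gamma$, so it cannot address a site directly. It can, however, permute sites exactly, because $\Gamma^{\otimes n}$ commutes with permutations.

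To keep track of what permutations achieve, fix a Hermitian basis $\sigma_0=\id,\sigma_1,\dots,\sigma_{q-1}$ of the $d\times d$ matrices with $\tr(\sigma_a\sigma_b)=d\delta_{ab}$ and $\|\sigma_a\|\leq\sqrt2$. Suitably normalized real and imaginary parts of the Weyl operators provide one. In this basis a map on matrices is a $q\times q$ matrix, and $\Pi_{ab}=\delta_{a0}\delta_{b0}$. If $E$ is the matrix of the block channel, direct substitution gives
\begin{equation}
g\equiv\Gamma^\dagger\Gamma=\sum_{a,b}E_{ab}\,\sigma_a^T\otimes\sigma_b .
\label{gE}
\end{equation}
From now on we treat the entries of $E$ as free variables, related to $g$ by (\ref{gE}). Note that $E=\Pi$ corresponds to $g=\id$.

Let the target start in the maximally entangled state $\Phi=\proj\Phi$ with a reference $R$, and call $RS$ site $0$. A map $s$ then produces the Choi operator $J(s)=q^{-1}\sum_{a,b}s_{ab}\,\sigma_b^T\otimes\sigma_a$ on site $0$.

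Let $s(E)$ be a $q\times q$ matrix of real homogeneous polynomials of degree $n$. The operators $g^{\otimes n}$ span the permutation-invariant operators on $K^{\otimes n}$. Hence there is a unique Hermitian operator $\hat s$ on sites $0,\dots,n$, invariant under permutations of sites $1,\dots,n$, such that
\begin{equation}
\tr_{1,\dots,n}\left[\hat s\,(\id\otimes g^{\otimes n})\right]=J(s(E))\quad\mbox{for all }g.
\end{equation}
Likewise, a scalar polynomial $f$ defines $\hat f$ on sites $1,\dots,n$ through $\tr(\hat fg^{\otimes n})=f(E)$. Write $\Sym$ for the average over permutations of all sites other than $0$. By uniqueness,
\begin{equation}
\widehat{fs}=\Sym(\hat s\otimes\hat f),\qquad
\widehat{Es}=\Sym({\cal A}\hat s{\cal A}^\dagger),\qquad
\tr\hat s=s(\Pi)_{00},\qquad\tr\hat f=f(\Pi).
\label{rules}
\end{equation}
In particular, the operator of $f\id$ is $\Phi\otimes\hat f$.

We write $s\preceq s'$ if $\hat s\leq\hat s'$, and similarly for scalars. By (\ref{rules}), this order is preserved under left multiplication by $E$ and under multiplication by any scalar $f\succeq0$.

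Suppose now that we have scalar polynomials $f_n\succeq0$ of degree $n=1,\dots,2N$ such that
\begin{equation}
r_n\equiv E^n-\sum_{j\leq n}f_jE^{n-j}\succeq0\qquad\mbox{for all }n\leq2N.
\label{schedule}
\end{equation}
We claim that they define a sound protocol. The protocol maintains the following property. If there has been no success after $n$ blocks, the unnormalized global state is $\Gamma^{\otimes n}\ket{\xi_n}$. Here $\ket{\xi_n}$ is a purification of $\hat r_n$ that does not depend on $U$, and the purifying system is a memory in the lab. This holds for $n=0$, with $r_0=\id$ and $\ket{\xi_0}=\ket\Phi$.

When the next block returns, the lab adds to its memory a uniform superposition of all permutations of $n+1$ objects, and permutes the blocks under the control of that register. The state becomes $\Gamma^{\otimes(n+1)}\ket{\xi'}$, where $\ket{\xi'}$ is a known purification of
\[
\widehat{Er_n}=\Phi\otimes\hat f_{n+1}+\hat r_{n+1}.
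\]
If $\ket{\varphi_{n+1}}$ purifies $\hat f_{n+1}$, another purification of this operator is
\begin{equation}
\ket\Phi\ket{\varphi_{n+1}}\ket0+\ket{\xi_{n+1}}\ket1 ,
\end{equation}
where the last qubit is a flag in the memory. Two purifications are related by an isometry on the purifying system \cite{HJW}. The lab applies this isometry and measures the flag.

On outcome $1$, the property is restored and the protocol continues. On outcome $0$, the state is $\ket\Phi_{RS}\otimes\Gamma^{\otimes(n+1)}\ket{\varphi_{n+1}}$, \emph{whatever $\Gamma$ is}. The operation effected on the target is then proportional to the identity channel, and the lab announces success. This proves the claim. It also shows that the probability of success does not depend on the initial state of the target.

The probability that all $2N$ attempts fail is
\begin{equation}
\tr\left[\hat r_{2N}(\id\otimes g^{\otimes2N})\right]\leq\|g\|^{2N}\tr\hat r_{2N}=\|g\|^{2N}\Big(1-\sum_nf_n(\Pi)\Big).
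\label{failure}
\end{equation}
Thus the interaction enters the analysis only through $\|g\|$.

\vspace{10pt}
\noindent\textbf{Trying until it works}

A single attempt cannot be very likely to succeed. The lab's operations do not change the reduced state of $RS$, whose overlap with $\Phi$ is close to $1/q$. We therefore need many attempts, and each failure must leave room for the next one. Both needs are met by the following result, proven in Appendices \ref{app:mixture}--\ref{app:exact}.

\begin{proposition}
Let $\zeta=2\cdot4^{-L}$. For each $n$ with $N\leq n\leq2N$ there is a scalar polynomial $\tau_n\succeq0$ of degree $n$ such that $\tau_n(\Pi)\geq1-4^{-L}$ and
\begin{equation}
\tau_nE^k\preceq\left(1+\zeta+12q^2\,40^{-k}\right)E^{n+k}\qquad\mbox{for all }k\geq0.
\label{key}
\end{equation}
\end{proposition}

The polynomial $E^n$ describes a chain of $n$ sites that joins $R$ to $S$, and $\tau_n$ will be a slightly trimmed version of the closed loop $\tr E^n$. The case $k=0$ of (\ref{key}) says that part of the shuffled chain consists of a loop and a perfectly reset target. The other cases say that the effect of removing that part fades exponentially as new blocks arrive.

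Put $\alpha=1/(16q^2)\leq1/256$. Let $f_n=0$ for $n<N$, and
\begin{equation}
f_{N+i}=\frac{\alpha(1-\alpha)^i}{1+\zeta}\,\tau_{N+i},\qquad i=0,\dots,N.
\end{equation}
By (\ref{key}), $r_{N+i}\succeq c_iE^{N+i}$, where
\begin{align}
c_i&=1-\sum_{j\leq i}\alpha(1-\alpha)^j\left(1+12q^2\,40^{j-i}\right)\nonumber\\
&\geq(1-\alpha)^i\Big(1-\alpha-\frac34\sum_{k\geq0}[40(1-\alpha)]^{-k}\Big)>0 .
\end{align}
Since $E^n\succeq0$, condition (\ref{schedule}) holds. Moreover,
\[
1-\sum_nf_n(\Pi)\leq(1-\alpha)^N+4^{-L}+\zeta\leq4^{1-L}.
\]
Finally, (\ref{gE}) and (\ref{mixing}) give $\|g-\id\|\leq\|g-\id\|_2\leq q\|E-\Pi\|\leq L/(4N)$. The right-hand side of (\ref{failure}) is thus at most $e^{L/2}4^{1-L}\leq2^{-L}$. This proves the theorem.

The argument uses only two facts: all blocks are identical, and their channel $E$ is close to $\Pi$. Neither the dimension of the probes nor the internal structure of a block plays any role. For instance, we may wait for a time $T$ only before the first probe of each block. Since $\Pi$ absorbs unitary conjugations, condition (\ref{mixing}) then involves $W$ in place of $U$, and it no longer depends on how far into the past we send the target.

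The same remark covers the model of \cite{rewinding}. There a path qubit controls the order in which two unknown unitaries $V_1,V_2$ act on the target. Let a block consist of a free evolution for time $T$ followed by $\ell$ such gates, and store the path qubits instead of measuring them. The channel of one gate has Kraus operators $V_1V_2/\sqrt2$ and $V_2V_1/\sqrt2$. Its powers converge to $\Pi$ for almost all pairs $(V_1,V_2)$, see Appendix \ref{app:mixing}. Hence rewinding with probability arbitrarily close to one is possible in every dimension. Unlike the qubit protocol of \cite{rewinding}, ours is not optimal in duration.

\vspace{10pt}
\noindent\textbf{How much better can one do?}

Three limitations, proven in Appendix \ref{app:limits}, apply to every sound protocol built from the step $U$.

(a) If the operators $U_{ij}=\bra i_PU\ket j_P$ share a non-trivial invariant subspace, the probability of success is zero. Some set of interactions must therefore be excluded. The only interactions covered neither by this statement nor by the theorem are those for which ${\cal T}$ is irreducible but periodic, and they form a null set.

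(b) On any non-empty open set of interactions, the worst-case failure probability of a protocol with at most $n_P$ probes is at least $e^{-cn_P}$, where $c$ depends only on the set. The exponential decay that the theorem gives at fixed $\ell$ is thus optimal up to its rate.

(c) A Haar-averaged success probability of $0.9$ requires $\Omega(d^2)$ probes. This follows from the lower bound of Chen, Yu and Zhang on unitary inversion \cite{lower}.

\vspace{10pt}
\noindent\textbf{Conclusion}

We have shown that an uncontrolled system of any finite dimension can be reset exactly, with a failure probability as small as desired, for almost every interaction. For typical interactions the number of probes is polynomial in the dimension, with an exponent between $2$ and $6$ up to logarithms.

Our result concerns what is possible in principle. The constants are far too large for an experiment, and we have not bounded the gate complexity of the isometries applied to the memory.

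Apart from the true exponent, three questions remain. Can near-certain success be obtained at a time fixed in advance? This would need probes that steer the target, since ours cannot beat a probability of about $1/d^2$ at any prescribed step. Can it be combined, for $d\geq3$, with the minimal duration $(d-1)T$ found in \cite{translating}? And what happens for periodic interactions?

\begin{appendix}

\section{Writing the chain as a mixture of product states}
\label{app:mixture}

We set
\[
\kappa=32L\lceil\ln q\rceil,\qquad\beta_n=\binom{n+q-1}{n},\qquad\eta=q^{-15L},
\]
so that $N=2^{23}q^2\kappa$. Since $q\geq4$ and $x\equiv L/q\geq25$, we have $4N\leq2^{30}q^4x\leq q^{19}x\leq q^x$. Therefore, for $n\leq3N$,
\begin{equation}
n\leq q^{L/4},\qquad\beta_n\leq(4N)^q\leq q^L,\qquad\beta_ne^{-\kappa/2}\leq\eta .
\label{sizes}
\end{equation}

For a polynomial $s$, $\|s\|_1$ denotes the trace norm of $\hat s$. We write $s\preceq_\varepsilon s'$ if $\hat s\leq\hat s'+Z$ for some $Z\geq0$ with $\tr Z\leq\varepsilon$. Equivalently, the positive part of $\hat s-\hat s'$ has trace at most $\varepsilon$. Errors add when such inequalities are chained.

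Given a permutation $\pi$ of $m$ sites, let $\ket\pi$ be the state in which the first factor of each site $k$ and the second factor of site $\pi(k)$ are in the state $\ket\Phi$. Then $\langle\pi|\pi'\rangle=d^{\,{\rm cyc}(\pi^{-1}\pi')-m}$, where ${\rm cyc}$ counts cycles. By Schur-Weyl duality, these states span the range of the projector
\[
\Lambda=\int_{U(d)}(v\otimes\bar v)^{\otimes m}dv .
\]
The number of sites on which $\Lambda$ acts will be clear from the context.

Expanding $\Phi=q^{-1}\sum_a\sigma_a^T\otimes\sigma_a$ shows that $\Sym\proj\pi$ is the operator of a monomial. This monomial has a factor $p_j\equiv\tr E^j$ for each $j$-cycle that avoids site $0$, and a factor $E^k$ if site $0$ lies in a $(k+1)$-cycle. This is a version of the usual dictionary between permutations and trace monomials \cite{procesi}. Each such monomial has $\|\cdot\|_1=1$. We call their linear combinations \emph{trace polynomials}; their operators are supported in $\Lambda$.

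Define $e_j$, $h_n$ and $B_j$ by
\[
\det(\id-zE)=\sum_j(-z)^je_j,\qquad\frac1{\det(\id-zE)}=\sum_nz^nh_n,\qquad\adj(\id-zE)=\sum_{j<q}z^jB_j .
\]
The polynomials $e_j$ and $h_j$ are the signed and unsigned averages of the monomials of all permutations of $j$ sites, and $B_j=\sum_{i\leq j}(-1)^ie_iE^{j-i}$. Expanding $(\id-zE)^{-1}$ in powers of $z$, and recalling that $\tr\id=q$, we obtain
\begin{equation}
E^n=\sum_{j<q}h_{n-j}B_j,\qquad\|E^kB_j\|_1\leq q,\qquad\|\tr(E^kB_j)\|_1\leq2q .
\label{CH}
\end{equation}

The point of (\ref{CH}) is that $\hat h_n$ is a projected mixture of product states. Let $G=\sum_\pi d^{\,{\rm cyc}(\pi)}\pi$, with $\pi$ permuting the first factors of $n$ sites. The formula for $\langle\pi|\pi'\rangle$ gives $\hat h_n=G\Lambda/(n!\,d^n)$.

Let $\rho$ be the reduced state of a uniformly random pure state of $\mathbb C^d\otimes\mathbb C^d$, and let $\gamma=\rho\otimes\id/d$. Taking the partial trace of the projector onto the symmetric subspace of $K^{\otimes n}$ gives $\int\rho^{\otimes n}d\rho=G/(n!\beta_n)$. On the Schur-Weyl sector $\mu$ of $(\mathbb C^d)^{\otimes n}$, the eigenvalue of $G/n!$ is the dimension of the $U(d)$ representation $\mu$ divided by that of the $S_n$ representation $\mu$. This ratio is at least $d^{-n}$. Hence
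\begin{equation}
\hat h_n=\beta_n\Lambda\int\gamma^{\otimes n}d\rho\;\Lambda,\qquad\beta_n\int\gamma^{\otimes n}d\rho\geq q^{-n}\id .
\label{mixture}
\end{equation}

Call $\rho$ \emph{regular} if $\rho\geq\id/(4d)$, in which case $\gamma\geq\id/(4q)$. The other states contribute very little to (\ref{mixture}). Indeed, let $\ket u$ be an eigenvector of $\rho$ with eigenvalue below $1/(4d)$, and put $c=(\id+\proj u)^{1/2}$. The Hermitian operator $c\otimes(c^{-1})^T$ fixes $\ket\Phi$, so its tensor powers fix every $\ket\pi$. We may therefore conjugate $\gamma$ by it without changing $\Lambda\gamma^{\otimes n}\Lambda$. The conjugated $\gamma$ has trace at most $(1+\frac1{4d})(1-\frac1{2d})\leq1-\frac1{4d}$, and the conjugated $\id/q$ has trace at most $2$. For $n\geq N/2$ it follows that
\begin{equation}
\tr(\Lambda\gamma^{\otimes n})\leq e^{-n/(4d)}\leq e^{-\kappa/2},\qquad
\tr\left(\Lambda\,(\id/q\otimes\gamma^{\otimes n})\right)\leq2e^{-\kappa/2}.
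\label{irregular}
\end{equation}

For a family of polynomials $s_\rho$, let $\langle s\rangle$ be the polynomial whose operator is $\Lambda\int_{\rm regular}\hat s_\rho\,d\rho\,\Lambda$. This average preserves the relations $\preceq_\varepsilon$. Let $t=\tr(\gamma g)$, a linear form in $E$ for which $\widehat{t^n}=\gamma^{\otimes n}$.

If $\ket y$ is invariant under the unitaries that define $\Lambda$, then $\Lambda(\ket y\otimes\ket{y'})=\ket y\otimes\Lambda\ket{y'}$. Hence a trace polynomial $y$ can be pulled out of the average: $\langle t^ny\rangle=\langle t^n\rangle y$. With (\ref{sizes}), (\ref{mixture}) and (\ref{irregular}), this gives
\begin{equation}
\left\|h_ny-\beta_n\langle t^ny\rangle\right\|_1\leq\eta\|y\|_1,\qquad N/2\leq n\leq3N.
\label{replace}
\end{equation}

\section{Bounding the fluctuations}
\label{app:fluct}

Write $E=\Pi+\Delta$ and put $w=1/(100q)$. For a power series $f$ in the entries of $\Delta$, let $|f|$ be the sum of the moduli of its coefficients, with those of degree $j$ weighted by $w^j$. For a matrix $s$ of power series, let $|s|$ be the sum of the norms of all its entries, and $|s|_{\rm row}$ the largest sum over one row. These norms are submultiplicative.

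The next lemma turns a bound on $|s|$ into an operator inequality. It is a quantitative statement in the spirit of Quillen's positivity theorem \cite{quillen}, and its proof borrows Hoeffding's device of splitting a sample into independent groups \cite{hoeffding}.

\begin{lemma}
Let $\rho$ be regular and $n\geq N$, and let $s(\Delta)$ be a $q\times q$ matrix of real polynomials of degree at most $\kappa$. Then
\begin{equation}
\pm\,t^ns(E/t-\Pi)\preceq_\varepsilon2|s|\,t^n\Pi,\qquad\varepsilon=2|s|e^{-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
By linearity, it suffices to treat $s=\Delta_{a_1b_1}\cdots\Delta_{a_jb_j}\,\mathsf e$, where $\mathsf e$ is a matrix unit. We have $\|J(\mathsf e)\|\leq2/q$ and $J(\Pi)=\id/q$, which settles the case $j=0$. For $j\geq1$, define
\[
X_{ab}=q^{-1}\gamma^{-1/2}(\sigma_a^T\otimes\sigma_b)\gamma^{-1/2}-\Pi_{ab}\id .
\]
Then $E_{ab}-t\Pi_{ab}=\tr(g\gamma^{1/2}X_{ab}\gamma^{1/2})$ and $\tr(\gamma X_{ab})=0$. The spectrum of $X_{ab}$ lies in an interval of length $16$.

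Choose $j$ disjoint groups of $m=\lfloor n/j\rfloor\geq n/(2j)$ sites, and let $x_i$ be the average of $X_{a_ib_i}$ over the sites of group $i$. The operator of $t^ns(E/t-\Pi)$ is
\begin{equation}
\Sym\left[J(\mathsf e)\otimes(\gamma^{1/2})^{\otimes n}\,x_1\cdots x_j\,(\gamma^{1/2})^{\otimes n}\right].
\label{groups}
\end{equation}

The $x_i$ commute, and in the state $\gamma^{\otimes n}$ they are independent random variables of mean zero. By Hoeffding's lemma, $\mathbb E\,e^{\lambda x_i}\leq e^{32\lambda^2/m}$. Averaging this bound over a Gaussian $\lambda$ of variance $m/128$ gives $\mathbb E\,e^{mx_i^2/256}\leq\sqrt2$.

Let $Y=(jw^2)^{-1}\sum_ix_i^2$. By the inequality of arithmetic and geometric means, and since $j\leq\kappa$,
\[
|x_1\cdots x_j|\leq w^jY^{j/2}\leq w^j\left(\id+e^{\kappa(Y-1)}\right),
\]
where the left-hand side is the operator absolute value. Because $n\geq512\kappa/w^2$, we have $\kappa/(jw^2)\leq m/256$. Thus $\mathbb E\,e^{\kappa(Y-1)}\leq2^{j/2}e^{-\kappa}\leq e^{-\kappa/2}$. Both (\ref{groups}) and its negative are therefore at most $2w^j(\id/q\otimes\gamma^{\otimes n}+Z)$, with $Z\geq0$ and $\tr Z\leq e^{-\kappa/2}$.
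\end{proof}

We will apply the lemma to two polynomials. The first is
\[
C_n(E)=\sum_{j<q}\beta_{n-j}B_j(E),
\]
which is the coefficient of $z^n$ in $(1-z)^{-q}\adj(\id-zE)$. We claim that
\begin{equation}
|C_n/\beta_n-\Pi|\leq1/4\qquad\mbox{for }n\geq40q^2.
\label{Cbound}
\end{equation}

Let $|z|\leq2$ and $Q=(\id-z\Delta)^{-1}$. The formulas for a rank-one perturbation give
\[
\adj(\id-zE)=\det(\id-z\Delta)\left[(1-zQ_{00})Q+zQ\Pi Q\right].
\]
Put $u=|z|/(100-|z|)$. Each entry of $\Delta^j$ has norm at most $100^{-j}/q$, so each entry of $Q-\id$ has norm at most $u/q$. It follows that $|Q|\leq q(1+u)$ and $|Q\Pi Q-\Pi|\leq(1+u)^2-1$. From $\det(\id-z\Delta)=\exp(-\sum_jz^j\tr\Delta^j/j)$ we also get $|\det(\id-z\Delta)-1|\leq u$.

At $z=1$ we have $u=1/99$, so
\[
|\adj(\id-E)-\Pi|\leq(1+u)^2(1+2u)-1<0.05 .
\]
For all $|z|\leq2$ we have $u\leq1/49$, so
\[
|\adj(\id-zE)|\leq(1+u)^2(3q+2u)+2(1+u)^3\leq4q .
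\]

Now expand $\adj(\id-zE)=\sum_{i<q}(1-z)^iM_i$. Cauchy's estimate on the circle $|z-1|=1$ gives $|M_i|\leq4q$. Moreover,
\[
C_n=\sum_{i<q}\binom{n+q-1-i}{n}M_i,
\]
and the $i$th binomial coefficient is at most $(q/n)^i\beta_n$. Hence $|C_n/\beta_n-\Pi|\leq0.05+8q^2/n$, which proves (\ref{Cbound}).

The second polynomial is
\[
D_{n,k}(E)=E^k\tr(E^kC_{n-k})-E^{2k}C_{n-k}.
\]
Let $F$ be the swap on $\mathbb C^q\otimes\mathbb C^q$. Since $C_{n-k}$ commutes with $E$,
\[
D_{n,k}=\tr_2\left[(E\otimes E)^k(\id-F)(\id\otimes C_{n-k})\right].
\]
The matrix $\Pi$ has rank one, so $(\Pi\otimes\Pi)(\id-F)=0$. Both $E\otimes E$ and $\Pi\otimes\Pi$ commute with $F$, and we may therefore replace $E\otimes E$ above by
\[
E\otimes E-\Pi\otimes\Pi=\Pi\otimes\Delta+\Delta\otimes\Pi+\Delta\otimes\Delta .
\]
This matrix has row norm below $1/40$. The other two factors have row norms at most $2$ and $\frac54\beta_{n-k}$, and the product has $q^2$ rows. Thus
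\begin{equation}
|D_{n,k}|\leq3q^2\,40^{-k}\beta_{n-k}\qquad\mbox{for }n-k\geq40q^2.
\label{Dbound}
\end{equation}

\section{Comparing loops with chains}
\label{app:compare}

For $N\leq m\leq3N$, put $\Omega_m=\beta_m\langle t^m\Pi\rangle$. We have $t^mC_m(E/t)=\sum_j\beta_{m-j}t^{m-j}B_j(E)$. Hence (\ref{CH}) and (\ref{replace}) imply
\[
\|E^m-\langle t^mC_m(E/t)\rangle\|_1\leq q^2\eta .
\]
By (\ref{Cbound}) and the lemma, $\Omega_m/2\preceq_{\eta/2}\langle t^mC_m(E/t)\rangle$. Together, these give
\begin{equation}
\Omega_m\preceq_{3q^2\eta}2E^m .
\label{omega}
\end{equation}

By (\ref{mixture}) and (\ref{irregular}), $\hat\Omega_m$ is at least $q^{-m-1}\Lambda$ minus a positive operator of trace at most $2\eta$. Consequently,
\begin{equation}
q^{-m-1}\Lambda\leq2\widehat{E^m}+Z,\qquad Z\geq0,\quad\tr Z\leq4q^2\eta\leq q^{-8L}.
\label{floor}
\end{equation}
In words, the shuffled chain has very few small eigenvalues within $\Lambda$.

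Next, let $N\leq n\leq2N$, $0\leq k\leq L$ and $m=n+k$. Applying (\ref{CH}) to $E^{n-k}$ gives the exact identity
\[
p_nE^k-E^m=\sum_{j<q}h_{n-k-j}\left[E^k\tr(E^kB_j)-E^{2k}B_j\right].
\]
The bracket is a trace polynomial of degree $2k+j$ and of trace norm at most $3q$. By (\ref{replace}),
\[
\left\|p_nE^k-E^m-\langle t^mD_{n,k}(E/t)\rangle\right\|_1\leq3q^2\eta .
\]

The degree of $D_{n,k}$ is at most $2L+q\leq\kappa$, and $\beta_{n-k}\leq\beta_m$. The lemma and (\ref{Dbound}) then give
\[
\langle t^mD_{n,k}(E/t)\rangle\preceq_{6q^2\eta}6q^2\,40^{-k}\Omega_m .
\]
We now use (\ref{omega}). The accumulated error is at most $(9q^2+18q^4)\eta\leq q^{-8L}$, so
\begin{equation}
\widehat{p_nE^k}\leq(1+12q^2\,40^{-k})\widehat{E^m}+Z',\qquad Z'\geq0,\quad\tr Z'\leq q^{-8L}.
\label{approx}
\end{equation}

We take $Z$ and $Z'$ to be the positive parts of the corresponding differences. They are then supported in $\Lambda$ and invariant under permutations of sites $1,\dots,m$.

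\section{Making the inequalities exact}
\label{app:exact}

Soundness does not tolerate the error $Z'$, however small. We will trade it for an error of small rank, and then trim the loop $p_n$ so that it avoids this error altogether. An algebraic precedent is Regev's theorem that ordinary and trace polynomials on matrices have asymptotically equal codimensions \cite{regev}. We do not use that theorem, since we need operator inequalities and explicit rates.

Fix $n,k,m$ as in (\ref{approx}), and write $D=q^{m+1}$. A positive operator $Z$ has at most $\tr Z/\lambda$ eigenvalues above $\lambda$. Splitting $Z$ in (\ref{floor}) at $\lambda=1/(2D)$ gives
\[
\frac{\Lambda}{4D}\leq\widehat{E^m}+Y_1,\qquad{\rm rank}\,Y_1\leq2Dq^{-8L}.
\]
Splitting $Z'$ at $\lambda=q^{-L}/(4D)$ gives
\[
Z'\leq q^{-L}\frac{\Lambda}{4D}+Y_2,\qquad{\rm rank}\,Y_2\leq4Dq^{-7L}.
\]
Here $Y_1$ and $Y_2$ are positive and permutation invariant. With $Y=q^{-L}Y_1+Y_2$, we conclude that
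\begin{equation}
\widehat{p_nE^k}\leq A+Y,\qquad A\equiv(1+q^{-L}+12q^2\,40^{-k})\widehat{E^m},\qquad{\rm rank}\,Y\leq6q^{n+1-6L}.
\label{lowrank}
\end{equation}

Let $H=A+Y$, let $H^+$ be its pseudo-inverse, and put ${\cal W}_k=\ker(YH^+)$. This subspace is permutation invariant, and its codimension is at most ${\rm rank}\,Y$. Suppose that $0\leq B\leq H$ and that the range of $B$ lies in ${\cal W}_k$. Then $YH^+B=0$, and so
\begin{equation}
B=HH^+BH^+H=AH^+BH^+A\leq AH^+A\leq A .
\label{short}
\end{equation}
The last step holds because $A\leq H$ implies $A^{1/2}H^+A^{1/2}\leq\id$.

Let $\ket{\pi_k}$ be the state of a cycle through the sites $0,n+1,\dots,n+k$. Define
\[
{\cal W}=\{y\in K^{\otimes n}:\ \ket{\pi_k}\otimes y\in{\cal W}_k\mbox{ for }k=0,\dots,L\}.
\]
This subspace is invariant under permutations of its $n$ sites. Its codimension is at most $6(L+1)q^{n+1-6L}\leq q^{n-5L}$.

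Let $\Theta$ be the orthogonal projector onto $\{y:\hat p_n^{1/2}y\in{\cal W}\}$. The rank of $\id-\Theta$ is also at most $q^{n-5L}$. We define $\tau_n$ by
\[
\hat\tau_n=\hat p_n^{1/2}\,\Theta\,\hat p_n^{1/2},
\]
which is the shorted operator of $\hat p_n$ on ${\cal W}$ \cite{anderson}. It is permutation invariant, it satisfies $0\leq\hat\tau_n\leq\hat p_n$, and its range lies in ${\cal W}$.

For $k\leq L$, the operator $\widehat{\tau_nE^k}=\Sym(\proj{\pi_k}\otimes\hat\tau_n)$ is at most $\widehat{p_nE^k}$ and has its range in ${\cal W}_k$. By (\ref{lowrank}) and (\ref{short}),
\[
\tau_nE^k\preceq(1+q^{-L}+12q^2\,40^{-k})E^{n+k},
\]
with no error term. For $k>L$, multiply the inequality for $k=L$ by $E^{k-L}$. Since $q^{-L}+12q^2\,40^{-L}\leq\zeta$, we obtain (\ref{key}) for all $k$.

It remains to bound the weight lost in trimming. A fraction $1/n$ of all permutations of $n$ sites are $n$-cycles, so $\hat p_n\leq n\hat h_n$. Also,
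\[
\|\hat h_n\|_2^2=\frac1{n!}\sum_\pi q^{\,{\rm cyc}(\pi)-n}=\beta_nq^{-n}.
\]
The Cauchy-Schwarz inequality and (\ref{sizes}) give
\[
1-\tau_n(\Pi)=\tr\left[\hat p_n(\id-\Theta)\right]\leq n\sqrt{\beta_nq^{-n}}\,\sqrt{q^{n-5L}}\leq q^{-L}\leq4^{-L}.
\]
This completes the proof of the proposition.

\section{Identifying mixing interactions}
\label{app:mixing}

We first prove (\ref{gap}). In this appendix $c$ and $C$ denote positive universal constants whose values may change from line to line.

We use Szarek's estimate \cite{szarek}. For $r\leq d/2$ and $0<y\leq1$, the number of Hilbert-Schmidt balls of radius $y\sqrt r$ needed to cover the rank-$r$ projectors on $\mathbb C^d$ lies between $(c/y)^{2r(d-r)}$ and $(C/y)^{2r(d-r)}$. By a packing argument, each such ball has invariant measure at most $(Cy)^{2r(d-r)}$.

Suppose that $\|{\cal T}-\Pi\|\geq1-x$. Then there is a traceless Hermitian $X$ with $\|X\|_2=1$ such that $Y={\cal T}(X)$ has $\|Y\|_2\geq1-x$. The matrix $\tilde Y=Y\otimes\id$ is the orthogonal projection of $\tilde X=U(X\otimes\id)U^\dagger$ onto the operators that act trivially on the probe. Hence $\|\tilde X-\tilde Y\|_2^2\leq4x$.

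We pass to projectors by the usual Cheeger-type argument \cite{connes,hastings}. Subtract from $X$ and $Y$ the identity times a median eigenvalue of $X$. This does not decrease $\|X\|_2$. After a common change of sign if necessary, the positive part $X_+$ has rank at most $d/2$ and $\|X_+\|_2^2\geq1/2$.

Let $u_i,v_j$ be the positive parts of the eigenvalues of $\tilde X,\tilde Y$, and let $m_{ij}$ be the squared overlaps of their eigenvectors. Then $\sum m_{ij}(u_i-v_j)^2\leq4x$ and $\sum m_{ij}u_i^2=2\|X_+\|_2^2$. Let $P_\lambda,Q_\lambda$ be the spectral projectors of $X_+^2,Y_+^2$ on $(\lambda,\infty)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\int_0^\infty\|U(P_\lambda\otimes\id)U^\dagger-Q_\lambda\otimes\id\|_2^2\,d\lambda&=\sum_{i,j}m_{ij}|u_i^2-v_j^2|\\
&\leq C\sqrt x\,\|X_+\|_2^2=C\sqrt x\int_0^\infty{\rm rank}\,P_\lambda\,d\lambda .
\end{align*}
So there are projectors $P,Q$, with $r={\rm rank}\,P\in[1,d/2]$, such that
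\[
\|U(P\otimes\id)U^\dagger-Q\otimes\id\|_2\leq Cy\sqrt r,\qquad y=x^{1/4}.
\]

The squared distance between two projectors is at least the difference of their ranks. At the cost of increasing $C$, we may therefore assume that $Q$ has rank $r$, and that $P$ and $Q$ belong to a fixed net of radius $y\sqrt r$. For fixed $P$, the projector $U(P\otimes\id)U^\dagger$ is uniformly distributed among those of rank $2r$ on $\mathbb C^{2d}$. For small $x$, a union bound then limits the probability by
\[
\sum_{r\leq d/2}(C/y)^{4r(d-r)}(Cy)^{8r(d-r)}\leq\sum_{r\leq d/2}(Cx)^{r(d-r)}\leq(Cx)^{d-1}.
\]
For the remaining $x$, inequality (\ref{gap}) is trivial once $C$ is large enough.

We now turn to the channel ${\cal T}$ with Kraus operators $V_1V_2/\sqrt2$ and $V_2V_1/\sqrt2$. The pair $(V_1V_2,V_2V_1)$ ranges over all pairs of conjugate unitaries. Choose one whose two eigenbases are mutually unbiased, and whose eigenvalue ratios $\lambda_i/\lambda_j$, $i\neq j$, are distinct from each other and from $1$.

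Since ${\cal T}$ is the average of two Hilbert-Schmidt isometries, an eigenvector $X$ with eigenvalue of modulus one is an eigenvector of both. If the eigenvalue differed from $1$, then $X$ would have rank one and the two bases would share a vector. So $X$ is diagonal in both bases, which forces $X\propto\id$. It follows that ${\cal T}^\ell\to\Pi$, and that the operator $g$ associated with ${\cal T}^\ell$ by (\ref{gE}) is invertible for some $\ell$.

For this $\ell$, $\det g$ is a non-zero real-analytic function of $(V_1,V_2)$, so it vanishes only on a null set. Elsewhere $g\geq\varepsilon\id$ for some $0<\varepsilon<1$. Then ${\cal T}^\ell=\varepsilon\Pi+(1-\varepsilon){\cal T}'$, where ${\cal T}'$ is a unital channel. Thus $\|{\cal T}^\ell-\Pi\|\leq1-\varepsilon$, and the powers of ${\cal T}$ converge to $\Pi$.

\section{Limits on all resetting protocols}
\label{app:limits}

(a) Let $P$ project onto a common invariant subspace of the $U_{ij}$. Since $U$ is unitary, it commutes with $P\otimes\id$. Put $P_\theta=P+e^{i\theta}(\id-P)$. A Kraus operator $M(U)$ for success after $m\geq1$ steps is a homogeneous polynomial of degree $m$ in the $U_{ij}$. Hence $M(U(P_\theta\otimes\id))=M(U)P_{m\theta}$. Soundness requires this to be proportional to the identity for all $\theta$, so $M(U)=0$.

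(b) Choose a unitary in the open set, and consider the torus of unitaries that are diagonal in an eigenbasis of it. On this torus, the failure probability is a trigonometric polynomial of degree at most $n_P$ in each of the $2d$ angles. By (a), it equals $1$ at $U=\id$.

Lagrange interpolation at $2n_P+1$ equally spaced points of a fixed arc bounds a trigonometric polynomial of degree $n_P$, on the whole circle, by $e^{O(n_P)}$ times its maximum on the arc. Applying this to each angle in turn shows that the failure probability is at least $e^{-cn_P}$ somewhere in the open set.

(c) The result of \cite{lower} states that any algorithm implementing the inverse of an unknown $d$-dimensional unitary to diamond-norm error $\epsilon$ needs $\Omega((1-\epsilon)d^2)$ queries. Given a black box for $V$, draw $W$ from the Haar measure and simulate the resetting protocol, treating the input state as the target at time $T$. This takes fewer than $n_P$ queries, and success implements $V^{-1}$ exactly. For every $V$, the unitary $W(V\otimes\id)$ is Haar distributed. An average success probability of $0.9$ therefore gives a diamond-norm error of at most $0.2$, and so $n_P=\Omega(d^2)$.

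\end{appendix}

\end{document}
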